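# The Weyl Remainder of an Ellipse: Exact Order in Mean Square and a Pointwise Bound below the Exponent 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(\mu)$ be the remainder in the two-term Weyl formula for the Dirichlet or Neumann Laplacian on an ellipse. In the first part of this paper we compare the separated equations with Weber's equation. This gives counting rules which remain valid when turning points coalesce. In the second part we use these rules to reduce $R$ to a lattice point problem for a curve with two singular points. For every eccentricity we prove that $R(\mu)=O(\mu^{131/208+\epsilon})$, improving Kuznetsov's exponent $2/3$. We also determine the true order in mean square: $\int_0^TR(\mu)^2\,d\mu\sim CT^2$ with $C>0$. The function $\mu^{-1/2}R(\mu)$ is almost periodic in the sense of Besicovitch, with an explicit Fourier series, and it has a limiting distribution.

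*Key words:* elliptic membrane; Weyl's law; Mathieu functions; coalescing turning points; lattice points

*Mathematics Subject Classification:* 35P20; 33E10; 34E20; 11P21

## 1 Introduction

The equation of the elliptic membrane is
$$\nabla^2\Phi+\mu^2\Phi=0\qquad\text{in }\ \Omega=\{x_1^2/a^2+x_2^2/b^2<1\},$$
where $a>b>0$. By scaling we may assume that $a^2-b^2=1$. On the boundary we impose Neumann's condition ($\beta=0$) or Dirichlet's condition ($\beta=1$). Let $N(\mu)$ be the number of eigenvalues below $\mu^2$ and let $L$ be the perimeter. The remainder $R$ is defined by
$$N(\mu)=\frac{ab}{4}\mu^2+(1-2\beta)\frac{L}{4\pi}\mu+R(\mu).\tag{1.1}$$

Mathieu introduced his functions in 1868 in order to solve this problem. Weyl conjectured that the remainder is $o(\mu)$ for general domains, and Ivrii [13] proved this when the periodic billiard orbits have measure zero. For a square, the estimation of the remainder is Gauss's circle problem. There the conjectured bound is $O(\mu^{1/2+\epsilon})$, and Cramér's classical theorem shows that $\mu^{1/2}$ is the exact order in mean square. We wish to know whether the ellipse behaves in the same way.

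For the disc, Kuznetsov and Fedosov [15] proved $R=O(\mu^{2/3})$, and Colin de Verdière [4] later gave another proof. Huxley's exponent $131/208$ was reached for the disc in [10]. It was lowered to $0.6289\ldots$ in [9] with the help of [16].

For ellipses, the best upper bound known to us is still Kuznetsov's $O(\mu^{2/3})$ from 1966 [14]. Eswarathasan, Polterovich and Toth [7] showed that $|R|$ is on average at least of order $\mu^{1/2}$. We know of no matching upper bound, even on average. Recent work on Pólya's inequality, such as [22], compares $N$ with the leading term of (1.1) only. Periodic orbit expansions for the ellipse have been derived in the physics literature [21], following Berry and Tabor [1], but without error analysis. The closest rigorous results on almost periodicity concern lattice points in smooth ovals [2] and closed Liouville surfaces [3].

Here we settle the mean square problem for every ellipse, and we lower the pointwise exponent to $131/208+\epsilon$. We do not prove the pointwise bound $O(\mu^{1/2+\epsilon})$, which is also open for the square.

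The ellipse differs from the disc in having an unstable orbit, the major axis. At the corresponding value of the separation constant, two turning points coalesce in each of the separated equations. Our starting point is the method of Ogilvie and Olde Daalhuis [18]. They combine Olver's transformation to Weber's equation [19] with Sturm–Liouville theory to locate Lamé and Mathieu eigenvalues of fixed index. We need all indices up to a multiple of $\mu$, so we apply this idea at the top of the barrier as well as at the bottom of the well. Related quantization rules are in [5, 6] and, formally for the ellipse, in [23]. We prove the versions that we use.

## 2 Overview

The paper has two parts. Part I gives uniform rules for the eigenvalues of the angular equation and for the number of radial modes attached to each of them.

In Part II we express $R$ through rounding error sums, as was done for the disc in [4, 10, 15]. We estimate these sums pointwise, and then in mean square along the lines of Heath-Brown [11] and Bleher [2]. In both cases the estimates have to be summable over dyadic pieces approaching the singular points. The results are collected in Section 9.

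Implied constants depend only on the ellipse, and on $\epsilon$ where it occurs. We write $t_+=\max(t,0)$ and $e(t)=e^{2\pi it}$. First we record the properties of the ellipse that are needed in both parts.

## 3 Properties of the elliptic membrane

### Separation of variables

We call the Neumann and Dirichlet conditions *condition 0* and *condition 1*. We treat separately the functions that are even ($p=0$) and odd ($p=1$) in $x_2$.

Put $x_1+ix_2=\cosh(\xi+i\eta)$ and $b=\sinh\xi_0$. This maps $(0,\xi_0)\times(0,\pi)$ conformally onto the upper half of $\Omega$. The form $\int(|\nabla\Phi|^2-\mu^2\Phi^2)$ becomes
$$\iint\left(\Phi_\xi^2+\Phi_\eta^2-\mu^2(\sinh^2\xi+\sin^2\eta)\Phi^2\right)d\xi\,d\eta,$$
with condition $\beta$ on $\xi=\xi_0$ and condition $p$ on the other three sides. The separated equations are
$$w''+\mu^2(\sin^2\eta+\sigma)w=0,\qquad 0<\eta<\pi,\tag{3.1}$$
$$w''+\mu^2(\sinh^2\xi-\sigma)w=0,\qquad 0<\xi<\xi_0.\tag{3.2}$$

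Let $-1<\sigma_0<\sigma_1<\cdots$ be the eigenvalues of (3.1) with condition $p$ at both ends. Thus $\mu^2(\sigma_m+\frac12)$ is Mathieu's $a_m(\mu^2/4)$ or $b_{m+1}(\mu^2/4)$. Let $n_m$ be the number of negative eigenvalues of $-d^2/d\xi^2-\mu^2(\sinh^2\xi-\sigma_m)$, with condition $p$ at $0$ and $\beta$ at $\xi_0$. The dependence of $\sigma_m$ and $n_m$ on $p$ is suppressed. Counting the negative directions of the form gives
$$N(\mu)=\sum_{p=0}^1\sum_{m\ge0}n_m.\tag{3.3}$$

### The action curve

Define
$$X(\sigma)=\frac2\pi\int_0^{\pi/2}(\sin^2\eta+\sigma)_+^{1/2}d\eta,\qquad Y(\sigma)=\frac1\pi\int_0^{\xi_0}(\sinh^2\xi-\sigma)_+^{1/2}d\xi.$$
Put $X_0=X(0)$ and $X_1=X(b^2)=L/(2\pi)$. For $-1\le\sigma\le b^2$ these functions describe a graph $Y=\phi(X)$, $0\le X\le X_1$. We set $\phi=0$ beyond $X_1$. Integrating first with respect to $\sigma$, we find
$$2\int_0^{X_1}\phi\,dX=2\int_{-1}^{b^2}YX'\,d\sigma=\frac1\pi\int_0^{\pi/2}\!\!\int_0^{\xi_0}(\sinh^2\xi+\sin^2\eta)\,d\xi\,d\eta=\frac{ab}4.\tag{3.4}$$

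Let
$$P(\sigma)=\int_{\sigma_+}^\infty\frac{dv}{\sqrt{v(v+1)(v-\sigma)}},\qquad G(\sigma)=\int_{b^2}^\infty\frac{dv}{\sqrt{v(v+1)(v-\sigma)}}.$$
In terms of Legendre's integral $K$, we have $P=2K(\sqrt{1+\sigma})$ for $\sigma<0$, and $P=2(1+\sigma)^{-1/2}K((1+\sigma)^{-1/2})$ for $\sigma>0$. Differentiation gives
$$X'=\frac{P}{2\pi},\qquad Y'=-\frac{P-G}{4\pi},\qquad \phi'=-\frac12+\frac{G}{2P}.$$
Hence $\phi$ is analytic on $[0,X_0)\cup(X_0,X_1)$, and $-\frac12<\phi'<0$ there.

For $0<\sigma<b^2$ we have $P'<0<G'$, so $\phi''>0$. For $-1\le\sigma<0$, the quotients $P'/P$ and $G'/G$ are averages of the decreasing function $1/(2(v-\sigma))$ with the same weight, over $(0,\infty)$ and $(b^2,\infty)$ respectively. Therefore $G'/G<P'/P$ and $\phi''<0$.

It follows that $-\phi'$ increases from $r_0=\pi^{-1}\arctan b$ to $\frac12$ on $[0,X_0)$, and then decreases to $0$. This is the classical monotonicity of the rotation number of the billiard.

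Near $X_1$, the function $\phi$ is $(X_1-X)^{3/2}$ times a positive analytic function. On either side of $\sigma=0$ we have $P=P_1(\sigma)\ln(1/|\sigma|)+P_2(\sigma)$, with $P_1,P_2$ analytic and $P_1(0)=1$. The function $G$ is analytic and positive at $0$. Since $d/dX=2\pi P^{-1}d/d\sigma$, we obtain as $\sigma\to0$
$$|X-X_0|\asymp|\sigma|\ln\frac1{|\sigma|},\qquad |\phi^{(j)}|\asymp|\sigma|^{1-j}\Big(\ln\frac1{|\sigma|}\Big)^{-j-1}\quad(j=2,3,4).\tag{3.5}$$

### Blocks

We divide $[0,X_0)\cup(X_0,X_1)$ into half-open intervals $B$, called blocks. The first is $[0,X_0/2)$. The rest of $[0,X_0)$ and the two halves of $(X_0,X_1)$ are cut dyadically, so that the length $\delta$ of each block equals its distance from $\{X_0,X_1\}$.

Put $\kappa=\delta^{-1/2}$ for the blocks approaching $X_1$, and $\kappa=\delta^{-1}\ln^{-2}(2+1/\delta)$ for the others. On every block
$$|\phi''|\asymp\kappa,\qquad \phi'''=O(\kappa/\delta),\qquad \phi^{(4)}=O(\kappa/\delta^2),\tag{3.6}$$
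and on all but finitely many blocks
$$|\phi'''|\asymp\kappa/\delta.\tag{3.7}$$
We note that $1\ll\kappa\ll1/\delta$ and that $\sum_B\kappa^{-1/4}<\infty$.

# Part I. Uniform asymptotic approximations

## 4 Approximations in terms of parabolic cylinder functions

We treat (3.1) and (3.2) together in the form
$$w''+\mu^2(V(x)-s)w=0,\qquad 0\le x\le x_*.\tag{4.1}$$

- In the *radial case*, $V=\sinh^2x$, $x_*=\xi_0$ and $s=\sigma\in[-1,b^2-\mu^{-2/3}]$.
- In the *angular case*, $V=\sin^2x$, $x_*=\pi/2$ and $s=-\sigma\in[-b^2-1,1-c]$. The small constant $c>0$ is fixed in Section 5.

Put $d=V(x_*)-s$ and $S=\int_0^{x_*}(V-s)_+^{1/2}dx$. Let $\mathcal N_{p,q}(s)$ be the number of negative eigenvalues of $-d^2/dx^2-\mu^2(V-s)$, with condition $p$ at $0$ and $q$ at $x_*$.

### The Liouville transformation

We require a number $\alpha$, of the same sign as $s$ and with $|\alpha|\asymp|s|$, and an odd function $\zeta(x)$ such that
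$$(\zeta^2-\alpha)\zeta'^2=V-s,\qquad \zeta'\asymp1,\qquad \zeta'',\zeta'''=O(1),\tag{4.2}$$
uniformly in $s$. This is Olver's transformation [19]. We verify the uniformity at the point of coalescence directly.

Let $y=\sinh x$ or $y=\sin x$, so that $dx=(1\pm y^2)^{-1/2}dy$. For $j\ge1$,
$$\frac{d}{dy}\left(y^{2j-1}(y^2-s)^{3/2}\right)=\left((2j+2)y^{2j}-(2j-1)sy^{2j-2}\right)(y^2-s)^{1/2}.$$
We apply this identity repeatedly to each term of the binomial series of $(1\pm y^2)^{-1/2}$. Since $(2j-1)/(2j+2)<1$, the resulting series converge for $|y|,|s|<1$. They give
$$(1\pm y^2)^{-1/2}(y^2-s)^{1/2}=\chi(s)(y^2-s)^{1/2}+\frac{d}{dy}\left(yE(y,s)(y^2-s)^{3/2}\right),$$
where $\chi$ and $E$ are analytic, $\chi(0)=1$, and $E$ is even in $y$.

Now take $\alpha=\chi s$ and $\zeta=\chi^{1/2}\tilde y$, where $\tilde y=y+(y^2-s)z$. The equation in (4.2) holds provided that
$$\chi\int_y^{\tilde y}(\tau^2-s)^{1/2}d\tau=yE\,(y^2-s)^{3/2},$$
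that is,
$$\chi z\int_0^1\left(1+2yz\tau+(y^2-s)z^2\tau^2\right)^{1/2}d\tau=yE.$$
By the implicit function theorem this has an analytic solution $z(y,s)$ near $(0,0)$, which is odd in $y$. Then $\zeta'=1$ at $(x,s)=(0,0)$. For $|s|\le s_0$, with $s_0$ small, there are no further turning points, and we continue $\zeta$ to $x_*$ by integrating (4.2).

For $s<-s_0$ we take $\alpha=s$ and integrate (4.2) from $0$. For $s>s_0$ we define $\alpha$ by $\frac\pi4\alpha=\int_0^{x_*}(s-V)_+^{1/2}dx$ and integrate from the turning point. That turning point is simple, so $\zeta$ is analytic there in $x$ and $s$ [20, Chapter 11]. Compactness now gives (4.2). With $\zeta_*=\zeta(x_*)$, we have in every case
$$\int_0^{\zeta_*}(\zeta^2-\alpha)_+^{1/2}d\zeta=S,\qquad \zeta_*^2-\alpha\asymp d.$$

The function $W=\zeta'^{1/2}w$ satisfies
$$\frac{d^2W}{d\zeta^2}+\mu^2(\zeta^2-\alpha)W=\psi W,\qquad \psi=O(1).\tag{4.3}$$
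The condition at $0$ is unchanged, because $\zeta$ is odd. A Dirichlet condition at $x_*$ is also unchanged, while a Neumann condition becomes a Robin condition with bounded coefficient. By the min-max principle, $\mathcal N_{p,q}(s)$ lies between the two counts obtained from (4.3) by deleting $\psi$ and replacing $\alpha$ by $\alpha\pm C\mu^{-2}$.

### The phase of the parabolic cylinder functions

With $t=\sqrt{2\mu}\,\zeta$ and $u=\mu\alpha/2$, the comparison equation is Weber's equation
$$\ddot W+QW=0,\qquad Q=\tfrac14t^2-u.$$
Put $g_p=\frac14+\frac p2$. In terms of Kummer's function, the solution satisfying condition $p$ at $0$ is
$$W_p=t^pe^{-it^2/4}M\left(g_p-\tfrac12iu,\,2g_p,\,\tfrac12it^2\right).$$
By [17, §13.7], as $t\to\infty$ it is a nonzero constant times
$$t^{-1/2}\left(\cos\left(\tfrac14t^2-\tfrac u2\ln\tfrac{t^2}2-\tfrac\pi2g_p+\operatorname{ph}\Gamma(g_p+\tfrac12iu)\right)+o(1)\right).\tag{4.4}$$
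The phase of $\Gamma$ is taken continuous in $u$ and zero at $u=0$.

Where $Q>0$, write $W_p=\varrho Q^{-1/4}\cos\omega$ and $\dot W_p=-\varrho Q^{1/4}\sin\omega$. We normalise $\omega$ to equal $(j-\frac12)\pi$ at the $j$th positive zero. Then
$$\dot\omega=Q^{1/2}(1-\vartheta\sin2\omega),\qquad \vartheta=\tfrac18tQ^{-3/2},$$
and consequently
$$\int\vartheta\sin2\omega\;Q^{1/2}dt=\int\vartheta\sin2\omega\,d\omega+\int\vartheta^2\sin^22\omega\;Q^{1/2}dt.$$

We use this on $[t_*,\infty)$, where $t_*=\sqrt{2\mu}\,\zeta_*$. On this interval $Q\gg\mu d$ and $t\ll Q^{1/2}+\mu^{1/2}$, and $\vartheta$ has at most two intervals of monotonicity. After an integration by parts in the first term, both terms on the right are $O(\mu^{-1}d^{-3/2})$.

Let $S_u(t)=\int_0^tQ_+^{1/2}dt$. We have shown that $\omega-S_u$ has a limit at infinity, and that its value at $t_*$ differs from this limit by $O(\mu^{-1}d^{-3/2})$. Since
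$$S_u(t)=\tfrac14t^2-u\ln t-\tfrac u2+\tfrac u2\ln|u|+o(1),$$
formula (4.4) identifies the limit, modulo $\pi$, with $-\Lambda_p(u)$, where
$$\Lambda_p(u)=\tfrac\pi2g_p-\operatorname{ph}\Gamma(g_p+\tfrac12iu)+\tfrac u2\ln\tfrac{|u|}2-\tfrac u2.$$

The limit is continuous in $u$, because the convergence is locally uniform. At $u=0$, $W_p$ is a multiple of $t^{1/2}J_{p/2-1/4}(t^2/4)$, and McMahon's formula for the zeros [17, §10.21] shows that the limit is exactly $-\Lambda_p(0)$. Hence it is $-\Lambda_p(u)$ for all $u$, and
$$\omega(t_*)=\mu S-\Lambda_p(u)+O(\mu^{-1}d^{-3/2}).$$

### The counting rule

By Sturm's oscillation theorem, the count for Weber's equation is $\lceil\omega(t_*)/\pi-\frac12\rceil$ under the Dirichlet condition. Under the Robin condition it is $\lceil\omega(t_*)/\pi+O(\mu^{-1}d^{-1/2})\rceil$.

We have
$$\frac{\partial}{\partial\alpha}\int_0^{\zeta_*}(\zeta^2-\alpha)_+^{1/2}d\zeta\ll\ln(2+1/|\alpha|),\qquad \Lambda_p'(u)\ll\ln(2+1/|u|).$$
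A change of $O(\mu^{-2})$ in $\alpha$ therefore changes the main term of the phase by $O(\mu^{-1}\ln\mu)$. We conclude that, uniformly in $s$,
$$\mathcal N_{p,q}(s)=\left\lceil\frac{\mu S-\Lambda_p(\mu\alpha/2)}{\pi}-\frac q2+O\left(\frac{\ln\mu}{\mu}+\frac1{\mu d^{3/2}}\right)\right\rceil.\tag{4.5}$$
Stirling's formula gives
$$\Lambda_p(u)=O\left(\frac1{1+|u|}\right)+\begin{cases}\pi/4,&u>0,\\ p\pi/2,&u\le0.\end{cases}\tag{4.6}$$

## 5 An interlude: eigenvalues of the separated equations

The two limits in (4.6) produce the shifts $\nu$ and $\gamma$ in Table 1.

**Table 1.** Shifts on the two sides of the separatrix.

| separation constant | range of $X$ | caustic | $\nu$ | $\gamma$ |
|---|---|---|---|---|
| $\sigma\le0$ | $X\le X_0$ | hyperbola | $1/2$ | $(p+\beta)/2$ |
| $\sigma>0$ | $X>X_0$ | ellipse | $p$ | $1/4+\beta/2$ |

We show that for $\sigma_m\le b^2+1$,
$$\mu X(\sigma_m)=m+\nu+O(\varepsilon_m),\qquad \varepsilon_m=\frac{\ln\mu}\mu+\frac1{1+\mu|\sigma_m|}.\tag{5.1}$$

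Suppose first that $\sigma_m\ge-1+c$. Write $m=2j+q$ with $q\in\{0,1\}$. The eigenfunction satisfies condition $q$ at $\pi/2$, and $\mathcal N_{p,q}(-\sigma)$ jumps from $j$ to $j+1$ as $\sigma$ passes $\sigma_m$. Since $S=\pi X/2$ in the angular case, (5.1) follows from (4.5) and (4.6).

For $\sigma\le-1+c$ we are at the bottom of the well, which is the situation of [18]. Put $x=\pi/2-\eta$ and $s=1+\sigma$. The number of $\sigma_m<\sigma$ is the number of negative eigenvalues of
$$-\frac{d^2}{dx^2}+\mu^2(\sin^2x-s),\qquad |x|<\pi/2.$$
Restricting to $|x|<\pi/4$ with Dirichlet conditions can only lower this number. Conversely, take a fixed smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $|x|<\pi/4$ and equal to $1$ for $|x|\le\pi/8$. Localising changes the form by $O(1)\int w^2$. If $c$ is small, the potential is $\gg\mu^2$ on the support of $\chi_2$. Thus the count is at most the Dirichlet count for the potential lowered by a constant.

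The same comparison holds for $-d^2/d\zeta^2+\mu^2(\zeta^2-\alpha)$ on the real line. For $c\le s_0$, the transformation (4.2) with $V=\sin^2x$ identifies the two Dirichlet problems up to a bounded potential. Comparing the integrals between the turning points gives $\alpha=2X(\sigma)$. The eigenvalues of the oscillator are $(2m+1)\mu-\mu^2\alpha$, so the count is $\lceil\mu X(\sigma)-\frac12+O(\mu^{-1})\rceil$. This completes the proof of (5.1).

In the radial case $S=\pi Y$. For $\sigma_m\le b^2-\mu^{-2/3}$, formulas (4.5) and (4.6) give
$$n_m=\left\lceil\mu Y(\sigma_m)-\gamma+O\left(\varepsilon_m+\mu^{-1}(b^2-\sigma_m)^{-3/2}\right)\right\rceil.\tag{5.2}$$
The radial count decreases with $\sigma$. It is therefore $O(1)$ for $\sigma\ge b^2-\mu^{-2/3}$, and it vanishes for $\sigma\ge b^2$. Since $\phi$ is Lipschitz continuous, it follows that
$$n_m=\mu\phi(m/\mu)+O(1)\ \text{ for all }m,\qquad n_m=0\ \text{ for }m>\mu X_1+C.\tag{5.3}$$

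# Part II. Estimates for the remainder

## 6 Reduction to rounding error sums

Let $T$ be large and $T\le\mu\le2T$. Define
$$\rho(t)=\lceil t\rceil-t-\tfrac12.$$
Put $m_0=\lceil\mu X_0\rceil$. From now on we take $\nu,\gamma$ from the first row of Table 1 when $m<m_0$, and from the second row otherwise. Set
$$f_m=\mu\phi\left(\frac{m+\nu}\mu\right)-\gamma.$$

We retain the blocks with $\delta\ge T^{-3/5}$. Suppose that $(m+\nu)/\mu$ lies in a retained block $B$. By (5.1), $X(\sigma_m)$ is within $O(1/T)$ of $B$. Hence $\sigma_m$ belongs to the chosen row of the table. Moreover $b^2-\sigma_m\gg\delta$, and $|\sigma_m|\gg\delta/\ln T$ by (3.5). Formulas (5.1) and (5.2) now give
$$\lceil f_m-\varepsilon_B\rceil\le n_m\le\lceil f_m+\varepsilon_B\rceil,\qquad \varepsilon_B=\frac{C\ln T}{T\delta^{3/2}}.$$
The sum of $\varepsilon_B$ over all these $m$ is $O(T^{3/10}\ln T)$. There are $O(T^{2/5})$ other indices $m\le\mu X_1+C$, and for these $n_m=f_m+O(1)$ by (5.3).

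It remains to add up the smooth parts. The function $\phi'$ has bounded variation, so the midpoint rule gives
$$\sum_{m\ge0}\mu\phi\left(\frac{m+\nu}\mu\right)=\left(\int_0^{m_0}+\int_{m_0+p-1/2}^\infty\right)\mu\phi(x/\mu)\,dx+O(1).$$
The overlap for $p=0$ and the gap for $p=1$ cancel up to $O(1)$. In either row of Table 1 we have $\sum_p(\frac12-\gamma)=\frac12-\beta$. By (3.4) and $X_1=L/(2\pi)$, therefore,
$$\sum_p\sum_{0\le m\le\mu X_1}\left(f_m+\tfrac12\right)=\frac{ab}4\mu^2+(1-2\beta)\frac L{4\pi}\mu+O(1).$$
Together with (1.1) and (3.3) this yields
$$\Sigma_--CT^{2/5}\le R(\mu)\le\Sigma_++CT^{2/5},\qquad \Sigma_\pm=\sum_p\sum_B\ \sum_{m+\nu\in\mu B}\rho(f_m\pm\varepsilon_B),\tag{6.1}$$
where $B$ runs over the retained blocks.

## 7 Error analysis: the pointwise bound

We call $\theta\in[\frac12,1)$ *admissible* if the following holds for all $C\ge1$ and $\epsilon>0$. Let $M$ be a positive integer, and let $F\in C^4[1,2]$ satisfy
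$$|F^{(j)}|\le C\quad(0\le j\le4),\qquad |F'|,\ |F''|,\ |F'''|,\ |F'F'''-3F''^2|\ge1/C.$$
Then for every interval $I\subset[M,2M]$,
$$\sum_{m\in I}\rho\big(MF(m/M)\big)=O_{C,\epsilon}(M^{\theta+\epsilon}).\tag{7.1}$$

Huxley's estimate for rounding error sums [12], which was used for the disc in [10], contains the statement that $\theta=131/208$ is admissible. His rounding function is $-\rho(-t)$, which amounts to changing the sign of $F$.

We use (7.1) in the following form. If $f$ satisfies
$$|f''|\asymp M^{-1},\qquad |f'''|\asymp M^{-2},\qquad f^{(4)}=O(M^{-3})\tag{7.2}$$
on an interval of length $\asymp M$, then $\sum\rho(f(m))=O(M^{\theta+\epsilon})$ over that interval.

To see this, discard $O(1)$ terms and translate, so that the interval becomes $[M',2M']$ with $M'$ an integer. Adding a linear function with integer coefficients to $f$ leaves the sum unchanged. Since $f'$ varies by $O(1)$, we can arrange in this way that $f=O(M)$ and that $f'$ lies between two large constants. Then $|f'f'''|\ge6f''^2$, and (7.1) applies.

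### Blocks near the singular points

Suppose that (3.7) holds on $B$, and let $f(x)=\mu\phi((x+\nu)/\mu)-\gamma\pm\varepsilon_B$. We divide the integers $m$ into residue classes modulo $r=\lceil1/(\kappa\delta)\rceil$. By (3.6) and (3.7), each function $n\mapsto f(rn+j)$ satisfies (7.2) with
$$M=\mu\delta/r\asymp\mu\kappa\delta^2\gg T^{1/10}.$$
The block therefore contributes
$$O(rM^{\theta+\epsilon})=O\left(\mu^{\theta+\epsilon}\delta^\theta(\kappa\delta)^{\theta-1}\right).$$
The factor $\delta^\theta(\kappa\delta)^{\theta-1}$ equals $\delta^{(3\theta-1)/2}$ near $X_1$, and $\delta^\theta\ln^{2-2\theta}(2+1/\delta)$ near $X_0$. Both are summable over the blocks.

### The remaining blocks

On the closures of the finitely many other blocks, $\phi$ is analytic and $\phi'\phi''\neq0$. At a zero of $\phi'''$, the third derivative of the inverse function is $3\phi''^2/\phi'^5\ne0$. We may therefore cut these blocks into finitely many fixed intervals, on each of which either $f$ or $f^{-1}$ satisfies (7.2) with $M=\mu$.

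In the second case let $f$ map $[x',x'']$ onto $[y',y'']$. We count the integer points with $m\ge x'$ and $n\ge y'$ lying strictly below the graph, by columns and by rows:
$$\sum_{x'\le m\le x''}\left(\lceil f(m)\rceil-\lceil y'\rceil\right)=\sum_{y'\le n\le y''}\left(\lceil f^{-1}(n)\rceil-\lceil x'\rceil\right).$$
Insert $\lceil t\rceil=t+\frac12+\rho(t)$ on both sides. By the midpoint rule, each smooth part equals, up to $O(1)$, the area below the graph in the quadrant $x>\lceil x'\rceil-\frac12$, $y>\lceil y'\rceil-\frac12$. Here the graph is prolonged by its tangents if necessary. Thus
$$\sum\rho(f(m))=\sum\rho(f^{-1}(n))+O(1).$$

These blocks also contribute $O(\mu^{\theta+\epsilon})$. By (6.1), for every admissible $\theta$,
$$R(\mu)=O(\mu^{\theta+\epsilon}).\tag{7.3}$$

## 8 Error analysis: the mean square

We write $\|f\|_T^2=T^{-1}\int_T^{2T}|f(\mu)|^2d\mu$.

### Exponential sums

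By Vaaler's theorem [8, Appendix], for each $D\ge1$ there are real trigonometric polynomials $\rho^-\le\rho\le\rho^+$ of the form
$$\rho^\pm(t)=\pm\frac1{2D+2}+\sum_{0<|h|\le D}c_h^\pm e(ht).$$
Here $c_h^\pm=O(1/|h|)$, and $c_h^\pm\to1/(2\pi ih)$ as $D\to\infty$ for fixed $h$.

We take $D=\lfloor T^{3/5}\rfloor$ and replace $\rho$ by $\rho^\pm$ in $\Sigma_\pm$. The constant terms contribute $O(T^{2/5})$. Thus (6.1) remains true with $\Sigma_\pm$ replaced by
$$2\operatorname{Re}\sum_p\sum_B\sum_{h=1}^Dc_h^\pm\,e(-h\gamma\pm h\varepsilon_B)\,S_B(h),\qquad S_B(h)=\sum_{m+\nu\in\mu B}e\left(h\mu\phi\Big(\frac{m+\nu}\mu\Big)\right).\tag{8.1}$$

We apply van der Corput's transformation [8, Lemma 3.6]. For a phase $f$ on an interval of length at most $M$, with $|f''|\asymp FM^{-2}$, $f'''\ll FM^{-3}$ and $f^{(4)}\ll FM^{-4}$, it replaces $\sum e(f(m))$ by its stationary phase terms with error $O(MF^{-1/2}+\ln(2+F/M))$. By (3.6) we may take $M=\mu\delta$ and $F=h\mu\kappa\delta^2$. We obtain
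$$S_B(h)=\sqrt\mu\sum_{k\in-h\phi'(B)}\frac{e\left(\mu\ell(h,k)-k\nu+\frac18\operatorname{sgn}\phi''\right)}{\sqrt{h|\phi''(X)|}}+O\left(\sqrt{\frac\mu{h\kappa}}+\ln T\right).\tag{8.2}$$
Here $k$ is an integer, $X\in B$ is the solution of $\phi'(X)=-k/h$, and
$$\ell(h,k)=h\phi(X)+kX.$$
Neither the range of $k$ nor $\ell(h,k)$ depends on $\mu$.

### Spacing of the frequencies

Fix $B$ and $U$ with $\frac12\le U\le D$. Consider the pairs $(h,k)$ occurring in (8.2) with $U<h\le2U$. Let $\mathcal M$ be the largest number of such pairs satisfying $|\ell(h,k)-t|\le1/T$ for a single $t$.

As a function of real variables, $\ell$ has $\partial_h\ell=\phi(X)$ and $\partial_k\ell=X$. On every block except the first we have $X\asymp1$. Each $h$ then admits $O(1)$ values of $k$, so $\mathcal M\ll U$.

For a second bound, write the level curve $\ell=t$ as $k=\mathcal K(h)$. Implicit differentiation gives
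$$\mathcal K'=-\frac{\phi}{X},\qquad \mathcal K''=\frac{(\phi-X\phi')^2}{hX^3\phi''}.$$
The function $\ell/h=\phi-X\phi'$ is monotone on $B$. It is $\asymp1/\kappa$ on the blocks approaching $X_1$, and $\asymp1$ on the others. Thus $|\mathcal K''|\asymp\lambda$ for a number $\lambda$ with
$$U^{-1}\kappa^{-3}\ll\lambda\ll U^{-1}.$$

At most $O(1+\kappa/T)$ of our pairs lie next to the two rays bounding the sector $k/h\in-\phi'(B)$, with $h$ outside the domain of $\mathcal K$. For all the others, $\mathcal K(h)$ is within $O(1/T)$ of an integer. The second derivative test [8, Theorem 2.2], combined with Vaaler's polynomials of degree about $\lambda^{-1/3}$, bounds the number of such $h$ by $O(U/T+U\lambda^{1/3}+\lambda^{-1/2})$. Hence $\mathcal M\ll U^{2/3}\kappa^{3/2}$.

On the first block we have $\phi\asymp1$ and $k\asymp h$, and we interchange the roles of $h$ and $k$. The second derivative of the level curve is then $(\phi-X\phi')^2/(h\phi^3\phi'')$, which has size $1/U$. Both bounds follow as before. Combining them, we have on every block
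$$\mathcal M\ll U^{2/3}\left(U^{2/3}\kappa^{3/2}\right)^{1/3}=U^{8/9}\kappa^{1/2}.$$

Majorising $[T,2T]$ by a Fejér kernel gives the standard inequality
$$\Big\|\sum_j A_je(\mu\ell_j)\Big\|_T^2\ll\sum_{|\ell_i-\ell_j|\le1/T}|A_iA_j|.$$
Insert (8.2) into (8.1). For given $B$ and $U<h\le2U$ there are $O(U^2)$ main terms. Apart from the factor $\sqrt\mu$, their coefficients are $O(U^{-3/2}\kappa^{-1/2})$ and are independent of $\mu$. Their sum has squared norm $O(TU^{-1}\kappa^{-1}\mathcal M)$. Including the errors in (8.2), this part of (8.1) has norm
$$O\left(T^{1/2}U^{-1/18}\kappa^{-1/4}+\ln T\right).\tag{8.3}$$
The first term is summable over the blocks and over dyadic $U$. The second contributes $O(\ln^3T)$ in total.

### Identification of the series

For $0<k<h/2$, let $X^+\in(X_0,X_1)$ solve $\phi'(X)=-k/h$. For $r_0h\le k<h/2$, let $X^-\in[0,X_0)$ solve the same equation. Put
$$\ell^\pm_{h,k}=h\phi(X^\pm)+kX^\pm,\qquad A^\pm_{h,k}=\frac{2}{\pi h^{3/2}|\phi''(X^\pm)|^{1/2}},$$
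except that $A^-_{h,k}$ is halved when $k=r_0h$. Define
$$\begin{aligned}R_H(\mu)={}&\sum_{h\le H}\ \sum_{0<k<h/2}A^+_{h,k}\sin\left(2\pi\ell^+_{h,k}\mu-\pi h(\tfrac12+\beta)+\tfrac\pi4\right)\\&+\sum_{\substack{h\le H\\ h\text{ even}}}\ \sum_{r_0h\le k<h/2}(-1)^kA^-_{h,k}\sin\left(2\pi\ell^-_{h,k}\mu-\tfrac\pi4\right).\end{aligned}\tag{8.4}$$

Fix $H$. By (8.3), the terms of (8.1) with $h>H$ have norm $O(T^{1/2}H^{-1/18}+\ln^3T)$. The terms with $h\le H$ and $\delta<\delta_*$ have norm $O(T^{1/2}\sum_{\delta<\delta_*}\kappa^{-1/4}+\ln^3T)$. We choose $\delta_*$ so small that this last sum is at most $H^{-1/18}$, and that all the points $X^\pm$ with $h\le H$ are at distance greater than $2\delta_*$ from $X_0$ and $X_1$.

Only finitely many pairs $(B,h)$ remain. For each of them, Poisson summation and the ordinary method of stationary phase give (8.2) with error $o(\sqrt\mu)$, provided that a stationary point at an end of $B$ receives weight $\frac12$. The half weights from adjacent blocks combine, leaving a half weight only at $X=0$. Also $\varepsilon_B\to0$ and $c_h^\pm\to1/(2\pi ih)$ as $T\to\infty$.

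We now insert the shifts from Table 1. For $X>X_0$ the two values of $p$ contribute equally. For $X<X_0$ they cancel when $h$ is odd and agree when $h$ is even. For either choice of sign in (8.1), the remaining terms therefore add up to $\sqrt\mu\,(R_H(\mu)+o(1))$. Since $R$ lies between the two sums (8.1), up to $O(T^{2/5})$, we conclude that
$$\limsup_{T\to\infty}\left\|\mu^{-1/2}R-R_H\right\|_T=O(H^{-1/18}).\tag{8.5}$$

### The mean square constant

Each trigonometric polynomial $R_H$ has a mean square. By (8.5) these mean squares converge to a limit $\mathcal V$, and $\|\mu^{-1/2}R\|_T^2\to\mathcal V$. Summing over dyadic intervals and integrating by parts gives $\int_0^TR^2d\mu\sim\frac12\mathcal VT^2$.

To prove that $\mathcal V>0$ we must exclude cancellation between terms of equal frequency. Let $\ell_*=\ell^+_{4,1}$, and take the mean value of $R_H$ against $\sin(2\pi\ell_*\mu+\frac\pi4)$.

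Every term of the second sum in (8.4), and every term of the first sum with $h$ odd, is a multiple of $\sin(2\pi\ell\mu-\frac\pi4)$ for some $\ell>0$. These terms contribute zero. In the other terms we have $h\ge4$ and $k\ge1$. By convexity,
$$\ell^+_{h,k}=\min_{X_0\le X\le X_1}\big(h\phi(X)+kX\big),$$
and the minimum is attained at an interior point, where $\phi$ and $X$ are positive. Hence $\ell^+_{h,k}>\ell_*$ unless $(h,k)=(4,1)$. The mean value is thus $\frac12A^+_{4,1}$ for every $H\ge4$. The Cauchy–Schwarz inequality gives $\mathcal V\ge\frac12(A^+_{4,1})^2>0$.

Finally, each $R_H$ has a limiting distribution by the Kronecker–Weyl theorem. By (8.5), the average of any bounded Lipschitz function of $\mu^{-1/2}R(\mu)$ converges as well. The bound on the second moment gives tightness, so $\mu^{-1/2}R(\mu)$ has a limiting probability distribution.

## 9 Summary of results

**Theorem 9.1.** *Let $\Omega$ be any ellipse with $a>b$, scaled so that $a^2-b^2=1$. Impose Dirichlet or Neumann boundary conditions, and define $R$ by (1.1).*

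1. *For every $\epsilon>0$,*
$$R(\mu)=O\left(\mu^{131/208+\epsilon}\right).$$
*More generally, $131/208$ may be replaced by any exponent that is admissible in the sense of Section 7.*

2. *There is a constant $\mathcal V>0$ such that*
$$\int_0^TR(\mu)^2\,d\mu\sim\tfrac12\mathcal VT^2,\qquad T\to\infty.$$

3. *The function $\mu^{-1/2}R(\mu)$ is $B^2$ almost periodic. The trigonometric polynomials (8.4) approximate it at the rate (8.5), and $\mathcal V$ is the limit of their mean squares. Under the uniform measure on $[0,T]$, it converges in distribution as $T\to\infty$.*

It follows that $R(\mu)\ne o(\mu^{1/2})$, as was known from [7]. In the other direction, if $g(\mu)\to\infty$ arbitrarily slowly, then $|R(\mu)|\le\mu^{1/2}g(\mu)$ outside a set of density zero. In particular, the conjectured bound $O(\mu^{1/2+\epsilon})$ holds on every ellipse for a set of $\mu$ of density one.

## References

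[1] Berry M.V., Tabor M., Closed orbits and the regular bound spectrum, *Proc. Roy. Soc. London Ser. A* **349** (1976), 101–123.

[2] Bleher P.M., On the distribution of the number of lattice points inside a family of convex ovals, *Duke Math. J.* **67** (1992), 461–481.

[3] Bleher P.M., Kosygin D.V., Sinai Ya.G., Distribution of energy levels of quantum free particle on the Liouville surface and trace formulae, *Comm. Math. Phys.* **170** (1995), 375–403.

[4] Colin de Verdière Y., On the remainder in the Weyl formula for the Euclidean disk, *Sémin. Théor. Spectr. Géom.* **29** (2010–2011), 1–13.

[5] Colin de Verdière Y., Parisse B., Singular Bohr–Sommerfeld rules, *Comm. Math. Phys.* **205** (1999), 459–500.

[6] Dunster T.M., Uniform asymptotic approximation of Mathieu functions, *Methods Appl. Anal.* **1** (1994), 143–168.

[7] Eswarathasan S., Polterovich I., Toth J.A., Smooth billiards with a large Weyl remainder, *Int. Math. Res. Not.* (2016), 3639–3677.

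[8] Graham S.W., Kolesnik G., *Van der Corput's method of exponential sums*, Cambridge University Press, 1991.

[9] Guo J., Jiang T., Wang Z., Yang X., Bessel functions and Weyl's law for balls and spherical shells, *Adv. Math.* **484** (2026), 110715.

[10] Guo J., Müller W., Wang W., Wang Z., The Weyl formula for planar annuli, *J. Funct. Anal.* **281** (2021), 109063.

[11] Heath-Brown D.R., The distribution and moments of the error term in the Dirichlet divisor problem, *Acta Arith.* **60** (1992), 389–415.

[12] Huxley M.N., Exponential sums and lattice points III, *Proc. London Math. Soc.* **87** (2003), 591–609.

[13] Ivrii V.Ya., Second term of the spectral asymptotic expansion of the Laplace–Beltrami operator on manifolds with boundary, *Funct. Anal. Appl.* **14** (1980), 98–106.

[14] Kuznetsov N.V., Asymptotic distribution of the eigenfrequencies of a plane membrane in the case when the variables can be separated, *Differ. Uravn.* **2** (1966), 1385–1402.

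[15] Kuznetsov N.V., Fedosov B.V., An asymptotic formula for eigenvalues of a circular membrane, *Differ. Uravn.* **1** (1965), 1682–1685.

[16] Li X., Yang X., An improvement on Gauss's circle problem and Dirichlet's divisor problem, arXiv:2308.14859.

[17] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov/.

[18] Ogilvie K., Olde Daalhuis A.B., Rigorous asymptotics for the Lamé and Mathieu functions and their respective eigenvalues with a large parameter, *SIGMA* **11** (2015), 095, arXiv:1507.04984.

[19] Olver F.W.J., Second-order linear differential equations with two turning points, *Philos. Trans. Roy. Soc. London Ser. A* **278** (1975), 137–174.

[20] Olver F.W.J., *Asymptotics and special functions*, A K Peters, 1997.

[21] Sieber M., Semiclassical transition from an elliptical to an oval billiard, *J. Phys. A* **30** (1997), 4563–4596.

[22] Tang Q., Wang Z., Strict Dirichlet Pólya inequality for simply connected planar domains, arXiv:2610.13139.

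[23] Waalkens H., Wiersig J., Dullin H.R., Elliptic quantum billiard, *Ann. Physics* **260** (1997), 50–90.
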